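# A short proof of Kleist's theorems on area-universal triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleist gave a criterion for the area-universality of triangulations with a special vertex order. She used it to show that a plane embedding of the double stacking graph $H_{\ell,k}$ is area-universal exactly when $\ell k$ is even. We give short, self-contained proofs of both results. For the second, we cut the graph along a 4-cycle. The two halves impose equations $y=g(x)$ and $x=h(y)$, where $g$ and $h$ are explicit rational functions of degrees $\ell$ and $k$. The resulting fixed-point equation has degree $\ell k+1$, so it has a real solution when $\ell k$ is even.

## 1. Introduction

An *area assignment* of a plane graph gives each inner face a nonnegative number. As in [1], it is *realizable* if these are the face areas of a limit of planar straight-line drawings with the given embedding and outer face. The graph is *area-universal* if every area assignment is realizable.

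### The criterion

A *p-order* of a triangulation on $n\ge4$ vertices is an ordering $v_1,\dots,v_n$ together with a choice of earlier neighbours, called *predecessors*. The vertex $v_2$ has predecessor $v_1$. Both $v_3$ and $v_4$ have predecessors $v_1,v_2$. Every later vertex has three predecessors. This accounts for $3n-7$ of the $3n-6$ edges. Let $f,f'$ be the two faces at the remaining edge.

Given an area assignment, Kleist fixes $v_1,v_2,v_3$, lets the abscissa $x$ of $v_4$ vary, and places the vertices in order so that every face except $f,f'$ has its prescribed signed area. The signed area of $f$ is then a rational function of $x$, the *last face function*. Section 3 gives the construction in full. A function is *almost surjective* if it takes all but finitely many real values.

**Theorem A** ([1, Theorem 1 and Corollary 1]). *Let $T$ be a plane triangulation with a p-order.*

1. *Suppose the last face function is defined and almost surjective for a dense subset of the area assignments of some fixed positive total. Then $T$ is area-universal.*
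2. *Suppose that, for one area assignment whose values are algebraically independent over $\mathbb Q$, the last face function is a quotient of two real polynomials that have no common real root and whose larger degree is odd. Then every plane embedding of the underlying graph is area-universal.*

### The classification

For $\ell,k\ge1$, the *double stacking graph* $H_{\ell,k}$ consists of two disjoint paths
$$p=p_0,\,p_1,\dots,p_{\ell+1}=p'\qquad\text{and}\qquad q=q_0,\,q_1,\dots,q_{k+1}=q',$$
with every vertex of each path joined to both ends of the other. It triangulates the sphere. The 4-cycle $pqp'q'$ divides its coherently oriented faces into two *strips*:
$$
\begin{aligned}
&p_ip_{i+1}q',\quad p_{i+1}p_iq &&(0\le i\le \ell),\\
&q_jq_{j+1}p',\quad q_{j+1}q_jp &&(0\le j\le k).
\end{aligned}
$$
In [1], the vertices $p,p',q,q'$ are called $B,u,v,C$. The graph $H_{1,1}$ is the octahedron, and the *accordion graph* $\mathcal K_m$ is $H_{m+1,1}$.

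**Theorem B** ([1, Theorems 2 and 3]). *A plane embedding of $H_{\ell,k}$ is area-universal if and only if $\ell k$ is even. In particular, $\mathcal K_m$ is area-universal if and only if $m$ is odd.*

### Previous work and what is new

Ringel [5] showed that the octahedron is not area-universal. Kleist [2] extended this to all Eulerian triangulations other than $K_3$, which gives the negative half of Theorem B. The only proofs I know of Theorem A and of the positive half of Theorem B are those in [1]. For related work on quadrangulations, see [3].

In [1], Theorem B is deduced from Theorem A. This requires recurrences for the numerators and denominators of all vertex coordinates, four general lemmas on their degrees and common roots, and further inductions for accordions and for double stacking graphs.

The two statements are Kleist's. What is new here is the following.

- **Theorem B gets a direct proof**, using neither Theorem A nor p-orders. One explicit formula, applied once to each strip, replaces the whole analysis of degrees and common roots. The proof treats all $\ell,k$ and all outer faces together. It also shows that, for even $\ell k$, signed areas of *arbitrary* signs with sum zero can be approximated.
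- **Theorem A gets a shorter proof.** We keep Kleist's construction and her use of odd degree and algebraic independence. Evaluating the construction at a single placement in general position shows that it is well defined, so no numerators or denominators need to be tracked. The 4-connectivity assumed for the construction in [1] is not needed.

Lemma 1 below combines a standard degree argument (see, for example, [4]) with a compactness argument as in [2]. Section 4.3 is Kleist's counting argument from [2]. Both are proved here, so no result of [1] or [2] is assumed.

## 2. Signed areas

For points $u,v,w\in\mathbb R^2$, put
$$[u,v,w]=\det(v-u,w-u)=\det(u,v)+\det(v,w)+\det(w,u).$$
We choose the unit of area so that this is the signed area of the triangle $uvw$.

Let $T$ triangulate the oriented sphere, with face set $F$. A *placement* is any map from the vertices to $\mathbb R^2$. Its *area vector* in $\mathbb R^F$ lists the signed areas of all faces.

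When we add signed areas of faces, the terms of shared edges cancel. So the signed area of a 3-cycle, suitably oriented, is the sum over the faces on one side of it. For the same reason, every area vector lies in
$$W=\Big\{a\in\mathbb R^F:\ \sum_{t\in F}a_t=0\Big\}.$$
Let $Z\subseteq W$ be the **closure of the set of area vectors**. A linear map multiplies signed areas by its determinant, so $Z$ is closed under multiplication by real numbers.

Up to reflection, a plane embedding of a triangulation is determined by its outer face $o\in F$. Call this embedding $T_o$, with its inner faces counterclockwise. Giving $o$ the negative of the total area identifies the area assignments of $T_o$ with the cone
$$C_o=\{a\in W:\ a_t\ge0\text{ for all }t\ne o\}.$$

**Lemma 1.** *If $C_o\subseteq Z$, then $T_o$ is area-universal. In particular, if $Z=W$, then every plane embedding of $T$ is area-universal.*

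*Proof.* We first show that a placement in which all inner faces have positive signed area is a planar drawing of $T_o$. Extend the placement affinely over each inner face, obtaining a map $\psi$ from a closed disc to the plane. It maps the boundary bijectively onto the boundary of a triangle $\Delta$ of positive area.

Adding the winding numbers of the face boundaries shows that a point on no edge is covered exactly once if it is inside $\Delta$, and not at all otherwise. Also, $\psi$ is open on the interior of the disc. Indeed, the two triangles at an inner edge lie on opposite sides of it, and the triangles at an inner vertex wind around it at least once.

If two interior points had the same image, an open set would therefore be covered twice. If an interior point were mapped to $\partial\Delta$, an open set outside $\Delta$ would be covered. So $\psi$ is injective, and the placement is a planar drawing of $T_o$.

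Now let $0\ne a\in C_o$. The interior of $C_o$ in $W$ is dense in $C_o$ and contained in $Z$. Hence $a$ is a limit of area vectors in this interior, and these come from planar drawings. Map each drawing by an orientation-preserving affine map so that its outer triangle becomes one fixed triangle of area $-a_o$. The determinants tend to $1$, so the area vectors still tend to $a$. The drawings are now uniformly bounded, and a subsequence converges to a realization of $a$. For $a=0$, shrink a planar drawing to a point. $\square$

The *degree* of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. For a nonconstant function, this is its degree as a map of the Riemann sphere. In particular, degrees multiply under composition.

## 3. Proof of Theorem A

**The construction.** Let $G_i$ be the subgraph on $v_1,\dots,v_i$ formed by the predecessor edges, embedded in the sphere as in $T$. The faces of $G_4$ are two triangles and a quadrilateral.

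For $i\ge5$, the vertex $v_i$ lies in a face of $G_{i-1}$ and is joined to three of its corners. It either splits a triangle into three triangles, or splits the quadrilateral into two triangles and a quadrilateral. In both cases its predecessors can be named $p,q,r$ so that $pqv_i$ and $qrv_i$ bound faces of $G_i$. The quadrilaterals are nested, and the last one is $f\cup f'$. So every triangular face of every $G_i$ is a union of faces of $T$ other than $f,f'$.

Prescribe signed areas $z=(z_t)_{t\ne f,f'}$. By summation, they prescribe the signed areas of all these triangles. Put
$$v_1=(0,0),\qquad v_2=(1,0),\qquad v_3=(1,y_3),\qquad v_4=(x,y_4),$$
where $y_i$ is the prescribed value of $[v_1,v_2,v_i]$. (The abscissa $1$ of $v_3$ is only a normalization: a horizontal shear changes it and merely translates $x$.) For $i\ge5$, let $\alpha,\beta$ be the prescribed values of $[p,q,v_i]$ and $[q,r,v_i]$. If $[p,q,r]\neq0$, the unique point attaining these values is
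$$v_i=q+\frac{\alpha\,(r-q)+\beta\,(p-q)}{[p,q,r]}.\tag{1}$$
When a triangle is split, its third piece gets the correct area by additivity. So in the end all faces other than $f,f'$ have their prescribed areas.

For $a\in W$, run this construction with $z_t=a_t$. If no denominator in (1) vanishes identically in $x$, the signed area of $f$ is a rational function $\varphi_a(x)$. This is the last face function.

**Part 1.** For every $a\in W$,
$$\varphi_a\text{ is defined and almost surjective}\quad\Longrightarrow\quad a\in Z.\tag{2}$$
Indeed, the construction gives a placement for all but finitely many real $x$. On these $x$, the function $\varphi_a$ still takes all but finitely many values, so it comes arbitrarily close to $a_f$. The entries of the area vector outside $f,f'$ agree with $a$, and the entry at $f'$ is determined because the sum is zero. This proves (2).

Let $o$ be the outer face of $T$. Since $Z$ is closed and invariant under scaling, the hypothesis of part 1 and (2) give $C_o\subseteq Z$. Lemma 1 finishes the proof.

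**Part 2.** Run the construction with $z$ and $x$ as indeterminates. No denominator in (1) is the zero function. To see this, take any real placement with $v_1,v_2,v_3$ normalized as above and no three vertices collinear. Substitute its face areas for $z$ and its abscissa of $v_4$ for $x$. By induction on $i$, the formulas reproduce this placement, so each denominator takes a nonzero value.

The signed area of $f$ is therefore $P/Q$ for some coprime $P,Q\in\mathbb Q(z)[x]$. Put $d=\max(\deg P,\deg Q)$.

Call $a\in W$ *generic* if its entries, with one omitted, are algebraically independent over $\mathbb Q$. As the entries sum to zero, it does not matter which is omitted. Generic vectors are dense in $W$, since the others lie in countably many algebraic hypersurfaces.

For generic $a$, the substitution $z_t\mapsto a_t$ embeds the field $\mathbb Q(z)$ in $\mathbb R$. It kills no nonzero coefficient, and it preserves a Bézout identity $UP+VQ=1$. Hence $\varphi_a$ is defined and has degree $d$ for **every** generic $a$, whatever the signs of its entries.

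The greatest common divisor of the two polynomials in the hypothesis has no real root, so its degree is even. Thus $d$ is odd.

Now let $a$ be any generic vector, and write $\varphi_a=P_a/Q_a$ in lowest terms. For all real $\lambda$ with at most one exception, $P_a-\lambda Q_a$ has odd degree $d$, and so has a real root. By coprimality this is not a root of $Q_a$, so $\varphi_a$ takes the value $\lambda$. By (2), $a\in Z$. Hence $Z=W$, and Lemma 1 applies. $\square$

## 4. Proof of Theorem B

This section is independent of Section 3.

### 4.1 One strip

We place the 4-cycle so that its diagonals are unit segments on the coordinate axes:
$$p=(-x,0),\qquad p'=(1-x,0),\qquad q=(0,-y),\qquad q'=(0,1-y).\tag{3}$$
Consider the two triangles at an edge $p_ip_{i+1}$. The sum of their areas fixes the horizontal extent of the edge. The ratio of their areas fixes where its line meets the line $qq'$. This lets us write the path down explicitly.

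**Lemma 2.** *Let $0=s_0,s_1,\dots,s_{\ell+1}=1$ and $\beta_0,\dots,\beta_\ell$ be real numbers, where the $s_i$ need not be increasing. Put $c_i=s_{i+1}-s_i$ and*
$$g(x)=\beta_0+x\sum_{i=1}^{\ell}\frac{(1-s_i)(\beta_i-\beta_{i-1})}{x-s_i}.\tag{4}$$
*If $x\notin\{s_1,\dots,s_\ell\}$ and $y=g(x)$, then (3) extends to a placement of $p_1,\dots,p_\ell$ with*
$$[p_i,p_{i+1},q']=(1-\beta_i)c_i,\qquad [p_{i+1},p_i,q]=\beta_ic_i\qquad(0\le i\le\ell).$$

*Proof.* Put $X_i=s_i-x$. For $1\le i\le\ell$, put $\kappa_i=(\beta_i-\beta_{i-1})/(x-s_i)$. Define affine functions $L_0,\dots,L_\ell$ by
$$L_i(X)=\beta_i-y+\mu_iX,\qquad \mu_0=-\sum_{j=1}^{\ell}(1-s_j)\kappa_j,\qquad \mu_i=\mu_{i-1}+\kappa_i.$$
Then $L_i(X)-L_{i-1}(X)=\kappa_i(X-X_i)$. So for $1\le i\le \ell$ the graphs of $L_{i-1}$ and $L_i$ share a point of abscissa $X_i$, which we take as $p_i$. At the two ends,
$$L_0(X_0)=g(x)-y=0,\qquad L_\ell(X_{\ell+1})=\mu_0+\sum_{i=1}^{\ell}\kappa_i(1-s_i)=0.$$
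Thus, for every $0\le i\le\ell$, both $p_i$ and $p_{i+1}$ lie on the graph of $L_i$, and their abscissas differ by $X_{i+1}-X_i=c_i$. Consequently
$$[p_i,p_{i+1},(0,Y)]=c_i\big(Y-L_i(0)\big)=c_i(Y+y-\beta_i).$$
Take $Y=1-y$ and $Y=-y$. $\square$

The function $g$ is finite at $\infty$. Suppose that
$$s_0,\dots,s_{\ell+1}\text{ are distinct},\qquad \beta_i\ne\beta_{i-1}\quad(1\le i\le\ell).\tag{5}$$
Then the poles of $g$ are exactly $s_1,\dots,s_\ell$. They are simple, with nonzero residues $s_i(1-s_i)(\beta_i-\beta_{i-1})$. So $g$ has degree $\ell$.

### 4.2 The case of even $\ell k$

By Lemma 1, it suffices to show that every $a\in W$ lies in $Z$. Since $Z$ is closed and invariant under scaling, we may perturb $a$ arbitrarily slightly within $W$ and rescale it. So we may assume that its entries sum to $1$ on the first strip, and hence to $-1$ on the second.

Let $c_i$ be the sum of the entries at the two faces containing $p_ip_{i+1}$, and let $s_i=c_0+\dots+c_{i-1}$. After a perturbation that keeps the sum $1$, the numbers $s_0,\dots,s_{\ell+1}$ are distinct. Then $c_i\neq0$, so the two entries can be written as $(1-\beta_i)c_i$ and $\beta_ic_i$, as in Lemma 2. The $\beta_i$ can be varied freely, so we may assume (5). Formula (4) now gives a function $g$ of degree $\ell$. In the same way, the *negated* entries on the second strip give a function $h$ of degree $k$.

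Adding a constant to all the $\beta_i$ adds that constant to $g$, preserves (5), and does not move the poles. The same holds for $h$. After one more perturbation we may therefore assume that
$$g(\infty)\text{ is not a pole of }h,\qquad h(\infty)\text{ is not a pole of }g.\tag{6}$$

The composition $h\circ g$ has degree $\ell k$, and it is finite at $\infty$ by (6). So $h\circ g=P/Q$ for coprime real polynomials with $\deg P\le\deg Q=\ell k$. The polynomial
$$xQ(x)-P(x)$$
has odd degree $\ell k+1$, so it has a real root $x$. Coprimality gives $Q(x)\ne0$, and hence $h(g(x))=x$. If $x$ were a pole of $g$, this would say $x=h(\infty)$, contradicting (6). We have found real numbers $x,y$ with
$$y=g(x),\qquad x=h(y),$$
where $x$ is not a pole of $g$ and $y$ is not a pole of $h$.

Place the 4-cycle by (3). Since $y=g(x)$, Lemma 2 places $p_1,\dots,p_\ell$ so that the first strip has its prescribed signed areas.

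The reflection $(X,Y)\mapsto(Y,X)$ exchanges the roles of $(p,p',x)$ and $(q,q',y)$ in (3), and negates signed areas. Since $x=h(y)$, Lemma 2 places $q_1,\dots,q_k$ in the reflected picture so that the second strip has the negated prescribed areas. Reflecting back gives a placement with area vector $a$. Hence $Z=W$, and every plane embedding of $H_{\ell,k}$ is area-universal.

### 4.3 The case of odd $\ell k$

We follow [2]. The vertex degrees $4$, $\ell+3$ and $k+3$ are all even. So the faces can be coloured black and white, with adjacent faces of different colours and the outer face black. With $n=\ell+k+4$, each colour has $(3n-6)/3=n-2$ faces. Assign area $0$ to the white faces and area $1$ to the black inner faces, and suppose this assignment is realized.

Every edge is a side of a nondegenerate black triangle, possibly the outer one, so it has positive length. Hence the angles of the inner faces are defined, and they are the limits of the angles in the approximating planar drawings. Each white triangle has three distinct collinear vertices, so it has an angle $\pi$.

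At an outer vertex, the angles of the inner faces sum to less than $\pi$, so none equals $\pi$. At an inner vertex, they sum to $2\pi$ and include a positive black angle, so at most one white angle equals $\pi$. Thus the $n-2$ white faces require $n-2$ distinct inner vertices. There are only $n-3$, a contradiction. $\square$

**Remark.** For $k=1$ the graph is a bipyramid, and the fixed-point equation has degree $\ell+1=n-4$. This agrees with Southgate's bound [6]: up to area-preserving affine maps, at most $n-4$ placements of a bipyramid have the same signed face areas as a given generic one.
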